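\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\bU}{\boldsymbol U}

\begin{document}

\title[The Picard property]{The Picard property characterizes algebro-geometric potentials in every rank and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy and Weikard proved that an elliptic potential of the KdV or AKNS hierarchy is algebro-geometric if and only if all solutions of its spectral problem are meromorphic. We prove this criterion for $N\times N$ systems with an arbitrary constant diagonal leading term, which include the vector and matrix nonlinear Schr\"odinger hierarchies. We also replace elliptic functions by quotients of $\theta$-functions of an arbitrary abelian variety, restricted to a single straight line. For these potentials both properties are equivalent to the local holomorphic solvability of the nonlinear Cauchy problem. For elliptic potentials of the vector nonlinear Schr\"odinger equation with the simplest poles the criterion is reduced to three explicit conditions at each pole.
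\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The matrix nonlinear Schr\"odinger system
\begin{equation}\label{nls}
q_t=q_{xx}-2qpq,\qquad p_t=-p_{xx}+2pqp
\end{equation}
governs wave packets with several interacting components. Here $q$ and $p$ are rectangular matrices of transposed shapes. For imaginary time and $p=-q^\dagger$, with $q$ a row of length two, it is the system of Manakov \cite{Ma}. It is one of the isospectral flows of the $N\times N$ problem
\begin{equation}\label{lax}
\Psi_x=A\Psi,\qquad A=zJ+U(x),
\end{equation}
where $J$ is constant and diagonal, and it corresponds to the block matrices
\begin{equation}\label{blocks}
J=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
U=\begin{pmatrix}0&q\\p&0\end{pmatrix}.
\end{equation}

A potential $U$ is \emph{algebro-geometric} if it is stationary for some flow of the hierarchy attached to \eqref{lax}. The integration of such potentials by Baker--Akhiezer functions \cite{Kr77,AHH,EEI} leads, in the vector case, to expressions
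\begin{equation}\label{theta}
q_j(x)=c_j\,\frac{\theta(Vx+w_0+r_j)}{\theta(Vx+w_0)}\,e^{\kappa_jx}
\end{equation}
in the $\theta$-function of a spectral curve. This article concerns the opposite question. A potential is given in terms of elliptic functions, or of $\theta$-functions of some abelian variety. How does one decide whether it is algebro-geometric?

For elliptic potentials of the KdV hierarchy the question goes back to the work of Airault, McKean and Moser \cite{AMM}. It was answered by Gesztesy and Weikard \cite{GW96}: the necessary and sufficient condition is the \emph{Picard property}, that all solutions of the spectral problem be meromorphic in $x$. They proved the same for \eqref{lax} with $N=2$ in \cite{GW98}; see also the survey \cite{GWs}. Scalar elliptic operators of any order are covered by differential Galois theory \cite{CEO,ER}. For matrix operators Weikard \cite{We} derived the existence of a commuting operator from the Picard property when the coefficients are rational or simply periodic. Elliptic solutions of the matrix KP equation with simple poles were integrated in \cite{KBBT}. In higher genus, Krichever \cite{Kr06} and Krichever and Shiota \cite{KS} obtained spectral curves for the KP equation from hypotheses imposed on the whole family of parallel lines in an abelian variety.

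To our knowledge the criterion has remained open for elliptic systems \eqref{lax} with $N>2$, the Manakov system being the first case. We also know of no such criterion for an individual $\theta$-functional potential of higher genus, even for the KdV equation. Theorem \ref{main} settles both questions. The matrix $J$ may have multiple eigenvalues, the poles of $U$ may have any order, and the hypothesis concerns one line only.

The last step of the proof is familiar from \cite{AMM,Kr06}: if the right-hand sides of all flows have poles of bounded order, then they are linearly dependent. The main new step is Lemma \ref{local}, which derives this bound from the Picard property without any analysis of the Laurent coefficients of $U$. A theorem of Ax \cite{Ax} carries the bound from one line to the abelian variety. For the converse we use Domrin's meromorphic extension theorem \cite{Do10,Do22}, which is proved in the Appendix in the form that we need.

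\section{The hierarchy and its Lax matrices}

Write $J=\sum_{a=1}^s j_aP_a$, where $s\ge2$, the numbers $j_a$ are distinct and the $P_a$ are complementary diagonal projectors. Every matrix splits into its block-diagonal and off-diagonal parts,
\[
Y=Y^d+Y^o,\qquad Y^d=\sum_aP_aYP_a,
\]
and $[J,\cdot\,]$ is invertible on off-diagonal matrices. We always assume $U=U^o$. A prime denotes $\partial_x$.

We recall the usual formal diagonalization, cf.\ \cite{DS}. There are unique series $\Gamma=1+\sum_{k\ge1}\Gamma_kz^{-k}$, with off-diagonal $\Gamma_k$, and $H=H^d=O(z^{-1})$ such that
\begin{equation}\label{gauge}
\Gamma'+\Gamma(zJ+H)=A\Gamma .
\end{equation}
Indeed, \eqref{gauge} splits into
\[
H=(U\Gamma)^d,\qquad z[J,\Gamma]=\Gamma'+(\Gamma-1)H-(U\Gamma)^o,
\]
which determines the $\Gamma_k$ recursively as differential polynomials in $U$. Put
\begin{equation}\label{R}
\Pi_a=\Gamma P_a\Gamma^{-1}=\sum_{k\ge0}\Pi_{a,k}z^{-k},\qquad
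R=\sum_aj_a\Pi_a=\sum_{k\ge0}R_kz^{-k}.
\end{equation}
Then $R_0=J$, $R_1=U$ and $\Pi_a'=[A,\Pi_a]$. If a constant invertible matrix $\rho$ commutes with $J$, then
\begin{equation}\label{equiv}
R_k(\rho U\rho^{-1})=\rho R_k(U)\rho^{-1}.
\end{equation}

On a disc where $U$ is holomorphic there is a formal series $m=1+O(z^{-1})$ with
\begin{equation}\label{m}
m'+zmJ=Am ,
\end{equation}
namely $m=\Gamma Y$, where $Y=Y^d$ solves $Y'=HY$. Conversely, if $m$ satisfies \eqref{m}, then $Y=\Gamma^{-1}m$ satisfies $Y'=z[J,Y]+HY$. The leading coefficient of $Y^o$ would then commute with $J$, so $Y^o=0$. Therefore
\begin{equation}\label{mP}
\Pi_a=mP_am^{-1},\qquad R=mJm^{-1}
\end{equation}
for every such $m$.

The polynomial part $B_k=(z^kR)_+$ satisfies $B_k'-[A,B_k]=[J,R_{k+1}]$. Hence the zero-curvature equation $A_t-B_k'+[A,B_k]=0$ is the evolution equation
\begin{equation}\label{flow}
U_t=\K_k(U),\qquad \K_k(U)=[J,R_{k+1}],\qquad k=0,1,\dots
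\end{equation}
One has $\K_0=[J,U]$ and $\K_1=U'$. In the case \eqref{blocks} the flow with $k=2$ is \eqref{nls}.

\section{The spectral curve}

\begin{definition}
The potential $U$ is \emph{algebro-geometric} if for some $n\ge0$ and some constants $c_k$
\begin{equation}\label{stat}
\K_n(U)+\sum_{k<n}c_k\K_k(U)=0 .
\end{equation}
\end{definition}

Equation \eqref{stat} says that $Q=B_n+\sum_{k<n}c_kB_k=z^nJ+\cdots$ satisfies $Q'=[A,Q]$. The spectral curve
\[
\det\bigl(Q(x,z)-\lambda\bigr)=0
\]
is therefore independent of $x$. For the Manakov system it is the three-sheeted curve studied in \cite{EEI}. We do not assume it to be smooth or irreducible. The next lemma is the dressing argument of \cite{SW}, which needs neither property.

\begin{lemma}\label{dress}
Let $U$ be algebro-geometric and holomorphic near $x=0$. Then each flow \eqref{flow} has a solution with initial value $U$ which is holomorphic near $(x,t)=(0,0)$.
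\end{lemma}

\begin{proof}
The series $Y=\Gamma^{-1}Q\Gamma$ satisfies $Y'=[zJ+H,Y]$, so it is block-diagonal, and $z^{-n}Y=J+O(z^{-1})$. It follows that $\Pi_a$ is the expansion of the Riesz projector of $z^{-n}Q$ for the eigenvalues near $j_a$. Hence $\Pi_a$ converges for large $z$.

The convergent series $\widetilde\Gamma=\sum_a\Pi_aP_a=1+O(z^{-1})$ conjugates $P_a$ to $\Pi_a$. Since $\Pi_a'=[A,\Pi_a]$, the matrix $\widetilde\Gamma^{-1}(A\widetilde\Gamma-\widetilde\Gamma')$ is block-diagonal. Its constant term $U+[J,\widetilde\Gamma_1]$ is also off-diagonal, so the matrix equals $zJ+\widetilde H$ with $\widetilde H=O(z^{-1})$. Solving $\widetilde Y'=\widetilde H\widetilde Y$, $\widetilde Y(0)=1$, we get a solution $m=\widetilde\Gamma\widetilde Y$ of \eqref{m} which is holomorphic and invertible for $r\le|z|\le\infty$, where $r$ is large and $x$ is small.

On the circle $|z|=r$ consider the factorization problem
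\[
e^{(xz+tz^k)J}\,m(0,z)^{-1}=M^{-1}\Psi ,
\]
where $M$ is holomorphic and invertible outside the circle, $M(\infty)=1$, and $\Psi$ is holomorphic and invertible inside. For $t=0$ its unique solution is $M=m(x,z)$, with $\Psi$ the solution of \eqref{lax} equal to $1$ at $x=0$. By the implicit function theorem in the Wiener algebra it has a solution holomorphic in $(x,t)$ near the origin. Differentiating and taking polynomial parts gives
\[
\Psi_x\Psi^{-1}=(zMJM^{-1})_+=zJ+\widetilde U,\qquad
\Psi_t\Psi^{-1}=(z^kMJM^{-1})_+ ,
\]
where $\widetilde U$ is off-diagonal and $\widetilde U(x,0)=U(x)$. The first equation means that $M$ satisfies \eqref{m} for $\widetilde U$. By \eqref{mP} the second right-hand side is $B_k(\widetilde U)$, and the compatibility condition is \eqref{flow}.
\end{proof}

\section{Poles and divisors}

\subsection{Poles of the flows}

The coefficient $R_k$ contains the derivative $U^{(k-1)}$, so one expects its pole order to grow with $k$. The Picard property prevents this.

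\begin{lemma}\label{local}
Let $U$ be meromorphic near $x=0$ and let $\mu\ge0$ be an integer. Suppose that for infinitely many $z$ the system \eqref{lax} has a fundamental matrix such that $x^\mu\Psi$ and $x^\mu\Psi^{-1}$ are holomorphic at $0$. Then $x^{2\mu}R_k$ is holomorphic at $0$ for every $k$.
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{Al}
A_0=1,\qquad A_{l+1}=A_l'+A_lA ,
\end{equation}
so that $\Psi^{(l)}=A_l\Psi$ and $A_l$ is a polynomial in $z$ of degree at most $l$. Consider the series in $h$
\[
G=x^\mu(x+h)^\mu\sum_{l\ge0}A_l(x,z)\frac{h^l}{l!}
=\sum_{l\ge i\ge0}G_{l,i}(x)\,h^lz^i ,
\]
and put $G_{l,i}=0$ for $i<0$. For the values of $z$ in the hypothesis, $G$ is the Taylor series of
\[
(x+h)^\mu\Psi(x+h)\cdot x^\mu\Psi(x)^{-1},
\]
which is holomorphic near $x=h=0$. Thus for each $l$ the sum $\sum_iG_{l,i}z^i$ is holomorphic at $x=0$ for infinitely many $z$. Hence every $G_{l,i}$ is holomorphic at $0$.

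Now let $x$ vary in a small disc close to $0$ on which $U$ is holomorphic, and take $m$ from \eqref{m}. In the ring of power series in $h$ whose coefficients are Laurent series in $z^{-1}$ we have
\[
\sum_lA_l(x,z)\frac{h^l}{l!}=m(x+h)\,e^{hzJ}\,m(x)^{-1},
\]
because both sides solve $\partial_hY=A(x+h)Y$ and equal $1$ at $h=0$. Therefore $G=\sum_ae^{j_ahz}F_a$, where
\[
F_a=x^\mu(x+h)^\mu\,m(x+h)P_am(x)^{-1}=\sum_{r,i\ge0}F_{a,r,i}(x)\,h^rz^{-i}.
\]
Put $h=\zeta/z$ and compare the coefficients of $z^{-k}$:
\begin{equation}\label{key}
\sum_{l\ge0}G_{l,l-k}(x)\,\zeta^l=\sum_{a=1}^s\sum_{r=0}^kF_{a,r,k-r}(x)\,\zeta^re^{j_a\zeta}.
\end{equation}
The $s(k+1)$ functions $\zeta^re^{j_a\zeta}$ are a fundamental system of the operator $\prod_a(\partial_\zeta-j_a)^{k+1}$, so their Wronskian at $\zeta=0$ is not zero. By \eqref{key}, each $F_{a,r,k-r}$ is then a linear combination, with constant coefficients, of the $G_{l,l-k}$ with $l<s(k+1)$. By \eqref{mP} we have $F_{a,0,k}=x^{2\mu}\Pi_{a,k}$. This meromorphic function is therefore holomorphic at $0$, and so is $x^{2\mu}R_k$.
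\end{proof}

\subsection{Lines and divisors on an abelian variety}

Let $X=\C^g/\Lambda$ be an abelian variety and $\exp:\C^g\to X$ the projection. We use the following form of the theorem of Ax \cite{Ax}.

\begin{theorem}[Ax]\label{ax}
Let $\Sigma$ be an irreducible germ of an analytic set at $0\in\C^g$, and let $X_0$ be the smallest abelian subvariety containing $\exp\Sigma$. Then
\[
\dim\overline{\Sigma}+\dim\overline{\exp\Sigma}\ \ge\ \dim X_0+\dim\Sigma ,
\]
where the bars denote Zariski closures in $\C^g$ and in $X$.
\end{theorem}

The Zariski density of the intersection of an entire curve with a divisor was studied by Corvaja and Noguchi \cite{CN}. We need a local version for straight lines.

\begin{lemma}\label{dense}
Let $V\neq0$, let $\ell=\exp(w_0+\C V)$ be Zariski dense in $X$, and let $D\subset X$ be an irreducible divisor.

{\rm(a)} The line $\ell$ meets $D$, and $V$ is not everywhere tangent to $D$.

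{\rm(b)} If $P\in\ell\cap D$ and $E\subsetneq D$ is a closed algebraic subset, then every Euclidean neighbourhood of $P$ contains a point of $\ell\cap(D\setminus E)$.
\end{lemma}

\begin{proof}
(a) The stabilizer of $D$ is a proper algebraic subgroup, so it does not contain $\exp(\C V)$. Hence $V$ is not everywhere tangent to $D$.

Let $\theta$ be a canonical theta function with divisor $D$ and $\mathcal H\ge0$ its Hermitian form. Then $f(w)=|\theta(w)|e^{-\pi\mathcal H(w,w)/2}$ is a continuous function on $X$. If $\mathcal H(V,V)=0$, then $\theta$ is bounded, hence constant, on every line parallel to $V$, which was just excluded. So $\mathcal H(V,V)>0$. Suppose that the entire function $\theta(w_0+xV)$, of order at most two, has no zeros. Then
\[
f(w_0+xV)=\exp\bigl(\operatorname{Re}\alpha x^2-c|x|^2+O(1+|x|)\bigr),\qquad c>0,
\]
and this tends to zero along a ray on which $\operatorname{Re}\alpha x^2\le0$. But a ray in a compact torus returns arbitrarily close to its initial point, and $f(w_0)>0$. This is a contradiction.

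(b) For $g=1$ the set $E$ is empty, so let $g\ge2$. Translate $P$ to the origin. The Euclidean closure of $\ell$ is a real subtorus $\exp\mathfrak y$, where $\C V\subset\mathfrak y$. Put $W=\mathfrak y+i\mathfrak y$.

We first show that the germ at $0$ of $W\cap\exp^{-1}E$ has no component $\Sigma$ with $\dim\Sigma\ge\dim W-1$. Suppose that it has one, and apply Theorem \ref{ax}, noting that $\overline\Sigma\subset W\cap\operatorname{Lie}X_0$. If $X_0=X$, we get $\dim E\ge g-1$, which is false. If $X_0\ne X$, then $V\notin\operatorname{Lie}X_0$, so
\[
\dim\Sigma=\dim(W\cap\operatorname{Lie}X_0)=\dim W-1,
\]
and the theorem gives $\dim E\ge\dim X_0$. The images of $\C V$, $\mathfrak y$ and $W$ in $\C^g/\operatorname{Lie}X_0$ now coincide. So the image of $\ell$ in $X/X_0$ is the image of the compact torus $\exp\mathfrak y$, and it is an elliptic curve. It is also Zariski dense. Hence $\dim X_0=g-1$, and again $\dim E\ge g-1$.

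Choose linear coordinates $(x,y)\in\C\times\C^{g-1}$ with $V=(1,0)$, and put $\pi(x,y)=y$. Since $\ell\not\subset D$, the Weierstrass preparation theorem gives an arbitrarily small polydisc $\Delta\times\Omega$ in which $\pi:D\to\Omega$ is finite and surjective, with only the origin above $y=0$. The image $E'$ of the part of $E$ in this polydisc is a closed analytic subset of $\Omega$. If $E'$ contained $\pi(\mathfrak y)\cap\Omega$, it would contain a neighbourhood of $0$ in the complex span $\pi(W)$. As $W=\C\times\pi(W)$, this would give a component $\Sigma$ of the kind excluded above.

Thus there is $y\in\pi(\mathfrak y)\cap\Omega$ outside $E'$. The point $(0,y)$ lies in the closure of $\ell$, so $\ell$ contains a disc $\Delta\times\{y'\}$ with $y'\notin E'$. This disc meets $D$ and does not meet $E$.
\end{proof}

\section{Characterization of algebro-geometric potentials}

\begin{definition}
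Let $X=\C^g/\Lambda$ be an abelian variety, and let $\rho$ be a representation of $\Lambda$ by matrices commuting with $J$. Let $\bU$ be an off-diagonal meromorphic matrix function on $\C^g$ with
\begin{equation}\label{abel}
\bU(w+\gamma)=\rho(\gamma)\bU(w)\rho(\gamma)^{-1},\qquad\gamma\in\Lambda .
\end{equation}
The restriction $U(x)=\bU(w_0+xV)$ to a line not contained in the polar divisor of $\bU$ is called an \emph{abelian potential}.
\end{definition}

For $g=1$ and trivial $\rho$ these are all the elliptic potentials. The twist $\rho$ admits the expressions \eqref{theta}, together with functions $p_j$ having the inverse multipliers. The variety $X$ need not be a Jacobian.

\begin{theorem}\label{main}
For an abelian potential $U$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The system \eqref{lax} has a fundamental matrix meromorphic in $x\in\C$ for every $z\in\C$.
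\item[(ii)] It has such a matrix for uncountably many $z$.
\item[(iii)] The functions $\K_k(U)$, $k\ge0$, span a finite-dimensional space.
\item[(iv)] The potential $U$ is algebro-geometric.
\item[(v)] For some $k\ge2$ and some regular point $x_0$ of $U$, the flow \eqref{flow} has a solution with initial value $U$ which is holomorphic near $(x_0,0)$.
\end{enumerate}
\end{theorem}

We begin with two lemmas. The first is the extension theorem of Domrin \cite{Do10,Do22}, stated for an arbitrary $J$. Its proof is given in the Appendix.

\begin{lemma}\label{ext}
Let $k\ge2$ and let $U(x,t)$ be a solution of \eqref{flow} which is holomorphic near $(0,0)$. Then for every $z$ all solutions of \eqref{lax} with the potential $U(x,0)$ extend meromorphically to $x\in\C$.
\end{lemma}

In the second lemma $R_k(\bU)$ and $A_l(\bU)$ are formed with the directional derivative $\partial_V$ in place of $\partial_x$. They transform as in \eqref{abel}; see \eqref{equiv} and \eqref{Al}. So $R_k(\bU)$ and the coefficients of $A_l(\bU)$ are meromorphic sections of a flat bundle $\mathcal E$ of rank $N^2$ over $X$, with poles only on the polar divisor of $\bU$.

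\begin{lemma}\label{global}
Suppose that {\rm(ii)} holds and that $\ell=\exp(w_0+\C V)$ is Zariski dense in $X$. Let $D$ be an irreducible component of the polar divisor of $\bU$. Then the pole order of $R_k(\bU)$ along $D$ is bounded independently of $k$.
\end{lemma}

\begin{proof}
The potential has infinitely many poles on the line, and no bound for the pole orders of $\Psi$ is assumed. We first obtain such a bound near one point of $D$.

The meromorphic sections of $\mathcal E$ form a vector space of dimension $N^2$ over the function field $\C(X)$. Hence there are $f_l\in\C(X)[z]$, not all zero, with $\sum_{l=0}^{N^2}f_lA_l(\bU)=0$. On a line parallel to $V$ along which these coefficients are defined, every entry $\psi$ of a solution of \eqref{lax} satisfies
\begin{equation}\label{scalar}
\sum_lf_l\,\psi^{(l)}=0 .
\end{equation}

Let $E\subsetneq D$ be a closed algebraic subset containing the singular points of $D$ and the points where $V$ is tangent to $D$. Let it also contain the intersections of $D$ with all other components of the polar divisor of $\bU$ and of the zero and polar divisors of the nonzero coefficients of the $f_l$. By Lemma \ref{dense} such a set exists, and there is a point $P\in\ell\cap(D\setminus E)$. Choose local coordinates $(x,y)$ centred at $P$ with $\partial_V=\partial_x$ and $D=\{x=0\}$. Each nonzero coefficient of each $f_l$ is a power of $x$ times a unit. So for a suitable integer $\nu$
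\[
f_l=x^{\nu+l}\bigl(\varphi_l(y,z)+O(x)\bigr),
\]
where the $\varphi_l$ are polynomials in $z$, not all zero, and each of their coefficients vanishes either identically or nowhere. If a nonzero meromorphic solution of \eqref{scalar} has order $e$ at $x=0$, then
\begin{equation}\label{ind}
\sum_l\varphi_l(y,z)\,e(e-1)\cdots(e-l+1)=0 .
\end{equation}

Let $l_*$ be the largest index with $\varphi_{l_*}\not\equiv0$. The uncountable set in (ii) has infinitely many accumulation points. Choose one of them, $z_0$, with $\varphi_{l_*}(0,z_0)\ne0$. For $(y,z)$ near $(0,z_0)$ the roots of \eqref{ind} are bounded in modulus by an integer $\mu_0$.

Suppose that $y$ is small and that the disc $y=\mathrm{const}$ lies on $\ell$. On this disc $\bU$ is a translate of $U$, conjugated by a constant matrix $\rho(\gamma)$. So for infinitely many $z$ near $z_0$ there is a meromorphic fundamental matrix on the disc, and its pole has order at most $\mu_0$. Since $\operatorname{tr}U=0$, its determinant has no zeros or poles. The pole of its inverse therefore has order at most $\mu=(N-1)\mu_0$. By Lemma \ref{local}, $x^{2\mu}R_k(\bU)$ is holomorphic on every such disc.

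Suppose now that some $R_k(\bU)$ has a pole of order greater than $2\mu$ along $D$. Its leading coefficient is a nonzero meromorphic section of a bundle over $D$. Hence it is finite and nonzero outside a closed algebraic subset $E_k\subsetneq D$. By Lemma \ref{dense}(b), the line $\ell$ meets $D\setminus(E\cup E_k)$ arbitrarily near $P$. On the disc through such a point $R_k(\bU)$ has a pole of order greater than $2\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are immediate. Lemma \ref{dress} gives (iv)$\Rightarrow$(v), for every $k$ and every regular point, and Lemma \ref{ext} gives (v)$\Rightarrow$(i).

Assume (ii). The Zariski closure of $\ell$ is a translate of an abelian subvariety, and it is not contained in the polar divisor of $\bU$. Restricting $\bU$ to it, we may assume that $\ell$ is Zariski dense. The polar divisor has finitely many components. By Lemma \ref{global} there is one divisor $\mathcal D$ such that all $\K_k(\bU)=[J,R_{k+1}(\bU)]$ belong to $H^0(X,\mathcal E\otimes\mathcal O(\mathcal D))$. This space is finite-dimensional, which proves (iii).
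\end{proof}

The theorem contains the following extension of \cite{GW96} to higher genus.

\begin{cor}
Let $u(x)$ be the restriction of a meromorphic function on an abelian variety to a straight line not contained in its polar divisor. The following conditions are equivalent: all solutions of $\psi''=(u+\lambda)\psi$ are meromorphic for all $\lambda$; the function $u$ solves a stationary equation of the KdV hierarchy; the equation $u_t=u_{xxx}-6uu_x$ has a local holomorphic solution with initial value $u$.
\end{cor}

\begin{proof}
Take \eqref{blocks} with $N=2$, $q=u$ and $p=1$. A solution of \eqref{lax} has the form $(\chi',\chi)^T$, where $\psi=e^{-zx/2}\chi$ satisfies $\psi''=(u+z^2/4)\psi$. The flows \eqref{flow} with odd $k$ preserve $p=1$ and reduce to the KdV hierarchy (see \cite{GWs}), the KdV equation being the flow with $k=3$. The first condition is (i). It implies (iii), and hence a linear relation among the odd flows. Such a relation is a special case of (iv). The third condition implies (v). Conversely, Lemma \ref{dress} gives a holomorphic solution of the third flow, and its Taylor expansion in $t$ shows that $p\equiv1$.
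\end{proof}

\section{Example: elliptic potentials of the vector equation}

Take \eqref{blocks} with a row $q$ and a column $p$ of length $r$; the Manakov system has $r=2$. Let $U$ be an abelian potential with $g=1$ and with $d\ge1$ poles in a period parallelogram. Assume that the poles are of the simplest kind: in a coordinate $x$ centred at any one of them,
\begin{equation}\label{laurent}
q=\frac ax+q^{(0)}+q^{(1)}x+\cdots,\qquad
p=\frac bx+p^{(0)}+p^{(1)}x+\cdots,\qquad ab=1 .
\end{equation}

\begin{theorem}\label{vector}
Such a potential is algebro-geometric if and only if at each pole there is a number $\alpha$ with
\begin{equation}\label{locus}
q^{(0)}=\alpha a,\qquad p^{(0)}=-\alpha b,\qquad ap^{(1)}=q^{(1)}b .
\end{equation}
In that case it satisfies an equation \eqref{stat} with $n\le4rd$.
\end{theorem}

\begin{proof}
The system reads $\phi'=z\phi+q\chi$, $\chi'=p\phi$. The residue of $U$ is diagonalizable, with eigenvalues $-1,0,1$ of multiplicities $1,r-1,1$. Formal Laurent solutions converge because the pole is simple. All solutions are therefore meromorphic exactly when the equations for $\phi=\sum\phi_lx^l$, $\chi=\sum\chi_lx^l$ can be solved for every choice of the free parameters at $l=-1,0,1$.

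At $l=-1$ we get $\phi_{-1}=c$ and $\chi_{-1}=-cb$, with $c$ arbitrary. At $l=0$ we get
\[
b\phi_0+cp^{(0)}=0,\qquad a\chi_0=c\,(q^{(0)}b-z).
\]
This requires $p^{(0)}=\beta b$, and then $\phi_0=-c\beta$. At $l=1$ the equations are
\[
\phi_1=z\phi_0+a\chi_1+q^{(0)}\chi_0-cq^{(1)}b,\qquad
\chi_1=b\phi_1+p^{(0)}\phi_0+cp^{(1)} .
\]
They are solvable if and only if
\[
(z+\beta)\phi_0+q^{(0)}\chi_0+c\,(ap^{(1)}-q^{(1)}b)=0 .
\]
For $c=0$ this says that $q^{(0)}$ annihilates the kernel of $a$, that is, $q^{(0)}=\alpha a$. For $c=1$ it becomes
\[
-(\alpha+\beta)z+\alpha^2-\beta^2+ap^{(1)}-q^{(1)}b=0 .
\]
Thus (i) is equivalent to \eqref{locus}, and Theorem \ref{main} gives the first assertion.

Under \eqref{locus} there is a fundamental matrix $Y(x)\,x^{\operatorname{diag}(-1,0,\dots,0,1)}$ with $Y$ holomorphic, and $Y(0)$ is invertible because $\operatorname{tr}U=0$. So Lemma \ref{local} applies with $\mu=1$. The $\K_k(U)$ are therefore sections, with at most double poles at $d$ points, of the flat bundle of off-diagonal matrices. This bundle has rank $2r$, and it is an iterated extension of line bundles of degree zero because $\Lambda$ is commutative. The space of such sections has dimension $4rd$, so $\K_0,\dots,\K_{4rd}$ are linearly dependent.
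\end{proof}

For instance, let
\[
\Phi(x,u)=\frac{\sigma(x+u)}{\sigma(x)\sigma(u)}\,e^{-\zeta(u)x}=\frac1x-\frac{\wp(u)}2\,x+\cdots,
\]
where $\sigma,\zeta,\wp$ are the Weierstrass functions. The potential
\[
q_j=a_j\Phi(x,u_j)e^{\alpha x},\qquad p_j=b_j\Phi(x,-u_j)e^{-\alpha x},\qquad\sum_ja_jb_j=1,
\]
satisfies \eqref{locus} for arbitrary $u_1,\dots,u_r\notin\Lambda$, since both sides of the last condition equal $\frac12\sum_ja_jb_j(\alpha^2-\wp(u_j))$.

\section{Summary: testing a potential}

For an abelian potential $U$ the results give the following procedure.
\begin{itemize}
\item At each pole of $U$ on the $x$-line, check whether all local solutions of \eqref{lax} are meromorphic for all $z$. At a pole of the form \eqref{laurent} this means checking \eqref{locus}.
\item If the test fails at one pole, then $U$ is not algebro-geometric. No flow \eqref{flow} with $k\ge2$, in particular not \eqref{nls}, has a local holomorphic solution with initial value $U$ near any point.
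\item If the test succeeds at all poles, compute $\K_0,\K_1,\dots$ from \eqref{gauge}, \eqref{R} and \eqref{flow}. A linear relation \eqref{stat} appears after finitely many steps.
\item Form $Q$ from this relation. The spectral curve is $\det(Q-\lambda)=0$.
\end{itemize}

\section{Appendix: proof of Lemma \ref{ext}}

We diagonalize the $t$-equation up to an error $O(e^{-c|z|^k})$ by the iteration of Neishtadt \cite{Ne}. Since $k\ge2$, this error dominates the growth of $e^{xzJ}$ for every $x\in\C$.

\emph{Step 1: the $t$-equation.} Let $U$ be holomorphic near $|x|\le2\delta$, $|t|\le3\delta$. Write $B_k=z^k(J+E_0)$. For $z\ne0$ define off-diagonal matrices $S_\nu$ and matrices $E_\nu$, $g_\nu$ by
\begin{gather*}
[J,S_\nu]=-E_\nu^o,\qquad g_\nu=e^{S_0}\cdots e^{S_{\nu-1}},\\
J+E_{\nu+1}=e^{-S_\nu}(J+E_\nu)e^{S_\nu}-z^{-k}e^{-S_\nu}\partial_te^{S_\nu}.
\end{gather*}
All of them are holomorphic in $(x,t,z)$, and the gauge transformation $g_\nu$ takes $B_k$ to $z^k(J+E_\nu)$.

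Let $L$ be a large constant, and then let $|z|$ be large. Put $\eta=L|z|^{-k}$ and $\tau=\delta/\eta$. Let $\|\cdot\|_\nu$ be the supremum of the Hilbert--Schmidt norm over $|x|\le2\delta$, $|t|\le3\delta-\nu\eta$. We have $\|E_0\|_0\le\varepsilon=C_0/|z|$. As long as $\|E_\nu\|_\nu\le1$, Cauchy's estimate gives
\[
\|E_{\nu+1}-E_\nu^d\|_{\nu+1}\le C\bigl(\|E_\nu\|_\nu+L^{-1}\bigr)\|E_\nu^o\|_\nu ,
\]
where $C$ depends only on $J$. We may assume $C(3\varepsilon+L^{-1})\le\frac12$. By induction, for $\nu\le\tau+1$,
\[
\|E_\nu^o\|_\nu\le2^{-\nu}\varepsilon,\qquad\|E_\nu^d\|_\nu\le(2-2^{-\nu})\varepsilon .
\]
On the same domains it follows that
\begin{equation}\label{g}
g_\nu=1+O(|z|^{-1}),\qquad g_{\nu+1}-g_\nu=O(2^{-\nu}).
\end{equation}

\emph{Step 2: the $x$-equation.} Let $|\nu-\tau|<1$ and omit the index $\nu$. Put $\widehat A=g^{-1}Ag-g^{-1}g_x$. For $|x|\le\delta$, \eqref{g} and Cauchy's estimate give
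\[
\widehat A=zJ+z[J,g-1]+U+O(|z|^{-1}).
\]
Hence $\widehat A^o=O(1)$ and $\widehat A^d=zJ+\widehat H$ with $\widehat H=O(|z|^{-1})$. The off-diagonal part of the zero-curvature equation is
\[
[J+E^d,\widehat A^o]=z^{-k}\widehat A^o_t-E^o_x+[\widehat A,E^o]^o .
\]
The last two terms are $O(2^{-\nu})$, and $[J+E^d,\cdot\,]$ has a uniformly bounded inverse on off-diagonal matrices. For large $L$, therefore, reducing the radius of the $t$-disc by $\eta$ replaces a bound $b$ for $\widehat A^o$ by $\frac12b+O(2^{-\nu})$. We can do this $\nu$ times, since $2\nu\eta<3\delta$. At $t=0$ we obtain
\[
\widehat A^o=O(2^{-\nu})=O(e^{-c|z|^k}).
\]

From now on $t=0$, and $c>0$ may decrease from line to line. Let $\Psi$ solve \eqref{lax} with $\Psi(0)=1$. The matrix $Y=e^{-xzJ}g(x)^{-1}\Psi(x)g(0)$ satisfies
\[
Y'=\bigl(\widehat H+e^{-xzJ}\widehat A^oe^{xzJ}\bigr)Y,\qquad Y(0)=1 .
\]
Since $k\ge2$, it differs by $O(e^{-c|z|^k})$ from a block-diagonal matrix of the form $1+O(|z|^{-1})$. Hence, for $|x|\le\delta$,
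\begin{equation}\label{asym}
\Psi(x,z)\,g_\nu(0,0,z)\,e^{-xzJ}=1+O(|z|^{-1}).
\end{equation}

\emph{Step 3: continuation in $x$.} Take a smooth $\chi\ge0$, supported in $(-1,1)$, whose integer translates sum to $1$. For large $|z|$ put
\[
m_0(z)=\sum_\nu\chi(\tau-\nu)\,g_\nu(0,0,z).
\]
Multiplying $m_0-1$ by a cut-off which vanishes on a large disc, we make $m_0$ smooth and invertible on $\C$. By \eqref{g},
\[
\omega=m_0^{-1}\partial_{\bar z}m_0=O(e^{-c|z|^k}).
\]
For $|x|\le\delta$ the function $M=\Psi m_0e^{-xzJ}$ tends to $1$ as $z\to\infty$, by \eqref{asym}. Since $\Psi$ is entire in $z$, it satisfies $\partial_{\bar z}M=Me^{xzJ}\omega e^{-xzJ}$. Therefore $M=1+T_xM$, where
\[
(T_xf)(z)=\frac1\pi\int_{\C}\frac{f(\xi)\,e^{x\xi J}\omega(\xi)e^{-x\xi J}}{z-\xi}\,d^2\xi .
\]

Because of the decay of $\omega$, the operator $T_x$ is defined for all $x\in\C$ on the Banach space of continuous matrix functions on the Riemann sphere, and it is entire in $x$. It maps bounded sets to sets of uniformly H\"older functions which are uniformly $O(|z|^{-1})$, so it is compact. If $f=T_0f$, then $fm_0^{-1}$ is entire and vanishes at infinity, so $f=0$. By the analytic Fredholm theorem $(1-T_x)^{-1}$ is meromorphic in $x\in\C$. Thus $M$, and with it $\Psi=Me^{xzJ}m_0^{-1}$, extends meromorphically in $x$ for every $z$. \qed

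\end{document}
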